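# Resolutions of Fat Point Ideals involving 13 General Points of $\mathbf P^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hilbert function and minimal free resolution for a nine-parameter family of fat point subschemes supported at 13 general points of the complex projective plane. The multiplicities are unbounded, and the family contains infinitely many quasiuniform schemes. The result comes from a reduction valid for any number of points. If four points have the same multiplicity, between a quarter and a third of the initial degree, then the resolution is controlled by six line bundles on a blow up at three fewer points. The cohomology of these bundles need only be known approximately.

## 1. Introduction

The Hilbert function of a fat point scheme supported at general points of $\mathbf P^2$ is predicted by the SHGH conjecture, which is known for at most nine points. Less is known about resolutions. Fitchett, Harbourne and Holay [FHH] determined them for eight points. In [HHF] the same authors conjectured that the resolution is the smallest possible one for *quasiuniform* schemes, those whose nine largest multiplicities are equal.

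For ten or more points, the cases we know of have small multiplicities [BI], or are uniform with the number of points a square [HHF], or assume the Hilbert function [HHF], [GHI]. The recent proof of Nagata's conjecture [O] bounds the initial degree, but gives neither the Hilbert function nor the resolution.

Here we obtain both, unconditionally, for a family with a fixed number of points and nine freely varying multiplicities. We do not prove the SHGH conjecture or the conjecture of [HHF]. Our unconditional result covers a band along a quadric cone in the space of multiplicities, and the width of the band grows like the square root of the multiplicities.

We work over $\mathbf C$ and put $R=\mathbf C[\mathbf P^2]$. Let $b\ge1$ and $m_i\geq 0$, and consider
$$Z=m_1p_1+\cdots+m_np_n+b(q_1+q_2+q_3+q_4),$$
where the points are general. Let $h_Z(t)=\dim (I_Z)_t$, and let $\mu_t:(I_Z)_t\otimes R_1\to (I_Z)_{t+1}$ be multiplication. Put
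$$e(t)=\binom{t+2}2-\sum_{i=1}^n\binom{m_i+1}2-4\binom{b+1}2 .$$
Let $\alpha$ be the least $t\ge0$ with $e(t)>0$, and set
$$h=e(\alpha),\qquad \nu=2h-\alpha-2,\qquad \nu_\pm=\max(0,\pm\nu).$$
We say that $Z$ has the *expected Hilbert function* if $h_Z(t)=\max(0,e(t))$ for all $t\ge 0$. We say that it has the *expected resolution* if the minimal free resolution of $I_Z$ is
$$0\to R[-\alpha-2]^{\alpha+1-h}\oplus R[-\alpha-1]^{\nu_+}\to R[-\alpha-1]^{\nu_-}\oplus R[-\alpha]^{h}\to I_Z\to0 .$$

Suppose the Hilbert function is as expected. Then $I_Z$ is $(\alpha+1)$-regular, and the source of $\mu_\alpha$ has dimension $\nu$ more than its target. So the resolution is as expected exactly when $\dim\ker\mu_\alpha\le\nu_+$.

We will let $q_1,\dots,q_4$ collide at a point $p_0$. Let $\pi:X\to\mathbf P^2$ be the blow up of very general points $p_0,\dots,p_n$. Let $L$ be the pullback of a line, let $E=E_0,E_1,\dots,E_n$ be the exceptional curves, and let $K$ be the canonical class. Write
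$$G(t,x)=tL-xE-m_1E_1-\cdots-m_nE_n .$$
The *test classes* of $Z$ are
$$G(\alpha,x)\ \ (x=2b,\,2b+1,\,2b+2),\qquad G(\alpha-1,x)\ \ (x=2b-1,\,2b,\,2b+1).$$
They have $h^2=0$. A class is *special* if both $h^0$ and $h^1$ are nonzero. We call a test class *tame* if it is nonspecial or satisfies $h^0+h^1\le b/2$.

**Theorem 1.1.** *Let $Z$ be as above.*

*(a) If the test classes are tame, then $Z$ has the expected Hilbert function.*

*(b) If the test classes are tame and $3b\le\alpha\le4b$, then $Z$ has the expected resolution.*

*(c) Let $n=9$, so that $Z$ involves 13 points, and put $\kappa=m_1+\cdots+m_9+2b-3\alpha$. Suppose that*
$$0\le\kappa\le\tfrac12\sqrt b-5 .$$
*Then $Z$ has the expected Hilbert function. If also $\alpha\le4b$, then $Z$ has the expected resolution.*

**Proof.** Part (a) is Proposition 2.3 and part (b) is Proposition 2.4. Under the hypothesis of (c), Proposition 3.4 shows that the test classes are tame and that $\alpha\ge3b$, so (a) and (b) apply. $\diamondsuit$

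Several ingredients are borrowed.

- Collisions of four fat points were used for Hilbert functions by Evain [E].
- The rank one transversality statement, Lemma 2.2(a), is a case of the one used by Ciliberto and Miranda [CM].
- The sequence (2.3) below underlies Harbourne's bound $\dim\ker\mu\le q+l$; see [H2] and Section 2 of [FHH].
- The numerically effective classes orthogonal to $K$ on a ten point blow up are due to de Fernex [dF]. Ciliberto, Miranda and Roé [CMR] combined them with collisions to construct further such classes.

The new ingredient is Lemma 2.2(b). It allows the conditions left over by the collision to be shared between the two line bundles which compute $q$ and $l$. This closes the range in which the bound $q+l$ is not sharp.

## 2. The Reduction

Let $S_j=H^0(E,\mathcal O_E(j))$ be the space of binary forms of degree $j$ in local coordinates at $p_0$. For a pencil $\Lambda\subset S_2$ without base points, let $U_\Lambda\subset S_{2b}$ be the span of the products of $b$ elements of $\Lambda$.

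**Lemma 2.1.** *Let $\mathcal F$ be a vector bundle on $\mathbf P^2$, and put $V=\pi^*\mathcal F\otimes\mathcal O_X(G(0,2b))$. Let $W$ be the image of $H^0(X,V)$ in $H^0(E,V|_E)=S_{2b}\otimes\mathcal F_{p_0}$. Then for every such $\Lambda$,*
$$h^0(\mathbf P^2,\mathcal F\otimes\mathcal I_Z)\le h^0(X,V(-E))+\dim\big(W\cap(U_\Lambda\otimes\mathcal F_{p_0})\big).$$

**Proof.** Take affine coordinates centered at $p_0$ and a basis $f,g$ of $\Lambda$. For general constants $\lambda,\lambda'$, the equations $f=\lambda$, $g=\lambda'$ have four distinct solutions.

The ideal $(f-\lambda s^2,\,g-\lambda's^2)$ defines a flat family of complete intersections over the $s$-line, so its $b$-th power also defines a flat family. For $s\ne0$ the fiber consists of four points of multiplicity $b$. For $s=0$ it is defined by $(f,g)^b$.

Every element of $(f,g)^b$ has order at least $2b$, and its term of degree $2b$ lies in $U_\Lambda$. The inequality follows by semicontinuity. $\diamondsuit$

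Let $\mu:S_{2b}\otimes S_1\to S_{2b+1}$ be multiplication. Its kernel $N$ is isomorphic to $S_{2b-1}$ and has dimension $2b$.

**Lemma 2.2.**

*(a) For any subspace $W\subset S_{2b}$ there is a $\Lambda$ with $\dim(W\cap U_\Lambda)\le\max(0,\dim W-b)$.*

*(b) Let $W\subset S_{2b}\otimes S_1$ be a subspace such that either*

- *(i) $\dim W\le2b$ and $\dim\mu(W)\le b$, or*
- *(ii) $\dim W\ge2b$ and $\dim(W\cap N)\ge b$.*

*Then there is a $\Lambda$ with $\dim\big(W\cap(U_\Lambda\otimes S_1)\big)\le\max(0,\dim W-2b)$.*

**Proof.** A $c$-dimensional subspace of $S_j$ has vanishing orders $0,\dots,c-1$ at a general point of $E$, since its Wronskian is nonzero. Choose an affine coordinate $z$ with such a point at infinity. Then $S_j$ consists of the polynomials of degree at most $j$, and the subspace has a basis of monic polynomials of degrees $j-c+1,\dots,j$.

We take $\Lambda=\langle1,\,z(s-z)\rangle$ with $s$ general. Every element of $U_\Lambda$ is then invariant under $z\mapsto s-z$. We will also use the following observation:

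$(*)$ For any $c$ consecutive values of $k$, the series $(1-z)^k$ form a basis of $\mathbf C[[z]]/(z^c)$. This remains true after multiplying them all by the same unit.

(a) After passing to a subspace, it suffices to show that $W\cap U_\Lambda=0$ when $c=\dim W\le b$. Take a monic basis $f_k$ of degrees $k=2b-c+1,\dots,2b$.

For $0\le i<c$, the coefficient of $z^i$ in $f_k(s-z)-f_k(z)$ is a polynomial in $s$ of degree $k-i>0$. Its leading coefficient is the coefficient of $z^i$ in $(1-z)^k$. By $(*)$, the determinant of this $c\times c$ matrix of polynomials is nonzero. Hence for general $s$ no nonzero element of $W$ is invariant.

(b) In case (i), enlarge $W$ by elements of $N$. In case (ii), pass to a subspace meeting $N$ in dimension at least $b$. In this way we may assume that
$$\dim W=2b,\qquad c=\dim\mu(W)\le b,$$
and we must show that $W\cap(U_\Lambda\otimes S_1)=0$.

Use $w$ for the coordinate in the factor $S_1$. Each $\varphi\in S_{2b}\otimes S_1$ can be written uniquely as
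$$\varphi(z,w)=f(z)+(z-w)g(z),\qquad f=\mu(\varphi),\quad g\in S_{2b}.$$
Define
$$T_s\varphi=g(z)+\frac{f(s-z)-f(z)}{s-2z}\in S_{2b}.$$
If $\varphi\in U_\Lambda\otimes S_1$, then $\varphi(z,s-z)=\varphi(s-z,s-z)$, which says that $T_s\varphi=0$. So it is enough to prove that $T_s$ is injective on $W$ for general $s$.

We have $W\cap N=(z-w)W'$, where $W'\subset S_{2b-1}$ has dimension $2b-c$. The map $T_s$ sends $W\cap N$ isomorphically onto $W'$. Take the point at infinity general for both $W'$ and $\mu(W)$. Then $W'$ has a basis of degrees $c,\dots,2b-1$. Hence there is a projection $\rho:S_{2b}\to S_{c-1}$, independent of $s$, which kills $W'$ and $z^{2b}$.

Choose $\varphi_k\in W$ with $\mu(\varphi_k)$ monic of degree $k$, for $k=2b+2-c,\dots,2b+1$. It remains to show that the $c$ polynomials $\rho T_s\varphi_k$ are independent.

The quotient $((s-z)^j-z^j)/(s-2z)$ is homogeneous of degree $j-1$ in $s$ and $z$. So the coefficient of $z^i$ in $T_s\varphi_k$ has degree at most $\max(0,k-1-i)$ in $s$. Since $c\le b$, we have $k-1-c\ge1$.

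Now let $i<c$. Applying $\rho$ changes the coefficient of $z^i$ by constant multiples of the coefficients of $z^{i'}$ with $i'\ge c$, and these have degree at most $k-1-c$ in $s$. Therefore the coefficient of $z^i$ in $\rho T_s\varphi_k$ is
$$a_{ki}\,s^{k-1-i}+(\text{terms of lower degree in }s),$$
where $a_{ki}$ is the coefficient of $z^i$ in $(1-z)^k/(1-2z)$. By $(*)$ we have $\det(a_{ki})\ne0$. So the determinant of the $\rho T_s\varphi_k$ is a nonzero polynomial in $s$. $\diamondsuit$

By Riemann–Roch,
$$\chi(G(t,x))=e(t)+3b,\quad e(t)+b,\quad e(t)-b-1,\quad e(t)-3b-3 \tag{2.1}$$
for $x=2b-1,\ 2b,\ 2b+1,\ 2b+2$ respectively. A tame class satisfies
$$h^0\le\max(\chi,\,b/2),\qquad h^1\le\max(-\chi,\,b/2),\qquad h^0\le\max(0,\,\chi+b/2), \tag{2.2}$$
and it is nonspecial whenever $|\chi|\ge b/2$.

**Proposition 2.3.** *If the test classes are tame, then $Z$ has the expected Hilbert function.*

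**Proof.** Let $t$ be $\alpha-1$ or $\alpha$. Apply Lemma 2.1 with $\mathcal F=\mathcal O(t)$. Here
$$\dim W=h^0(G(t,2b))-h^0(G(t,2b+1)),$$
so Lemma 2.2(a) gives
$$h_Z(t)\le\max\big(h^0(G(t,2b+1)),\ h^0(G(t,2b))-b\big).$$
By (2.1) and (2.2), both terms are at most $\max(0,e(t))$.

Thus $h_Z(\alpha-1)=0$ and $h_Z(\alpha)=e(\alpha)$. The first equality settles all lower degrees. The second says that $Z$ imposes independent conditions in degree $\alpha$, and hence in all higher degrees. $\diamondsuit$

**Proposition 2.4.** *If the test classes are tame and $3b\le\alpha\le4b$, then $Z$ has the expected resolution.*

**Proof.** By Proposition 2.3, it suffices to show that $\dim\ker\mu_\alpha\le\nu_+$.

Let $M$ be the kernel of $R_1\otimes\mathcal O_{\mathbf P^2}\to\mathcal O(1)$, so that $\ker\mu_\alpha=H^0(M(\alpha)\otimes\mathcal I_Z)$. The fiber $M_{p_0}$ is the space of linear forms vanishing at $p_0$, which we identify with $S_1=H^0(X,L-E)$.

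The evaluation map $S_1\otimes\mathcal O_X\to\mathcal O_X(L-E)$ is onto, with kernel $\mathcal O_X(E-L)$. Comparing it with $R_1\otimes\mathcal O_X\to\mathcal O_X(L)$, the snake lemma gives
$$0\to\mathcal O_X(E-L)\to\pi^*M\to\mathcal O_X(-E)\to0. \tag{2.3}$$
On $E$, the surjection is the evaluation map $S_1\otimes\mathcal O_E\to\mathcal O_E(1)$, up to a scalar.

Apply Lemma 2.1 with $\mathcal F=M(\alpha)$, keeping the notation $V$ and $W$. Twisting (2.3) gives
$$0\to A\to V\to Q\to0,\qquad A=G(\alpha-1,2b-1),\quad Q=G(\alpha,2b+1).$$
The induced map $H^0(V|_E)\to H^0(Q|_E)$ is $\mu$, and $H^0(A|_E)=N$. Put $A'=A-E$ and $Q'=Q-E$. All four of $A,Q,A',Q'$ are test classes.

Since $e(\alpha-1)=h-\alpha-1$, (2.1) gives
$$\chi(A)+\chi(Q)=\nu+2b,\qquad 0\le\chi(A)-\chi(Q)=4b-\alpha\le b,$$
$$\chi(A')=\chi(A)-2b,\qquad\chi(Q')=\chi(Q)-2b-2 .$$

*Suppose $\nu\le0$.* Then $\chi(Q)\le b$ and $\chi(A)\le3b/2$. So $\chi(A')$ and $\chi(Q')$ are at most $-b/2$. Thus $A'$ and $Q'$ have no sections, and $h^0(V(-E))=0$.

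By (2.2), we have $\dim\mu(W)\le h^0(Q)\le b$ and
$$\dim W\le\max(\chi(A),b/2)+\max(\chi(Q),b/2)\le2b .$$
Lemma 2.2(b)(i) and Lemma 2.1 now give $\ker\mu_\alpha=0$.

*Suppose $\nu>0$.* Then $\chi(A)\ge b$ and $\chi(Q)\ge b/2$. So $h^1(A)=h^1(Q)=0$, and $h^0(V)=\nu+2b$. We also have
$$-\chi(A')\le b,\qquad-\chi(Q')\le\tfrac32b+2,\qquad-\chi(A')-\chi(Q')\le2b+2 .$$
By (2.2), it follows that $h^1(A')\le b$ and $h^1(A')+h^1(Q')\le2b+2$. Hence
$$\dim W\ge(4b+2)-h^1(V(-E))\ge2b .$$
Moreover $W\cap N$ contains the image of $H^0(A)$, whose dimension is at least $2b-h^1(A')\ge b$.

Lemma 2.2(b)(ii) and Lemma 2.1 now give
$$\dim\ker\mu_\alpha\le h^0(V(-E))+\dim W-2b=h^0(V)-2b=\nu.\qquad\diamondsuit$$

## 3. The Main Theorem, Part (c)

Now let $n=9$. Then $X$ is the blow up of ten very general points, and $K^2=-1$. The lattice $K^\perp$ is even, of signature $(1,9)$. Let
$$\mathcal P=\{P\in K^\perp\otimes\mathbf R:\ P^2\ge0,\ P\cdot L\ge0\}$$
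be its positive cone, which is self-dual. For a class $G$ with $k=K\cdot G$, put $P_G=G+kK$. This is the orthogonal projection of $G$ to $K^\perp$, and $P_G^2=G^2+k^2$.

We compare $X$ with the blow up $Y$ of ten very general points of a smooth cubic. Let $D\in|-K|$ be the proper transform of the cubic. The map $\mathrm{Pic}(Y)\to\mathrm{Pic}(D)$ is injective, so we have the following two facts ([H1]; see (A1) and (A2) in Section 1 of [FHH]).

- The only integral curves of negative self-intersection on $Y$ are $D$ and the exceptional curves.
- Every effective, numerically effective divisor on $Y$ has $h^1=0$.

Let $P\in\mathcal P$. Then $P\cdot D=0$. If $C$ is an exceptional curve, then $C-K\in\mathcal P$, so $P\cdot C=P\cdot(C-K)\ge0$. Curves of nonnegative self-intersection meet $P$ nonnegatively by the Hodge index theorem. Thus $P$ is numerically effective on $Y$.

A class $G$ which is effective on $X$ is also effective on $Y$, by semicontinuity. So by self-duality, $P_G\in\mathcal P$ for every such $G$.

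**Lemma 3.1.** *If $G$ is effective on $X$ and $k=K\cdot G\ge0$, then $h^1(X,G)\le k(k+1)/2$.*

**Proof.** On $Y$ we have $(G-jD)\cdot D=j-k$. So $kD$ is contained in the fixed part of $|G|$, and $G-kD=P_G$ is effective and numerically effective. Hence
$$h^0(X,G)\le h^0(Y,P_G)=\tfrac12P_G^2+1=\chi(G)+\tfrac12k(k+1).$$
Since $h^2(X,G)=0$, the claim follows. $\diamondsuit$

**Lemma 3.2.** *If $C$ is an integral curve on $X$ with $w=K\cdot C>0$, then $P_C^2\ge4w^2/9$.*

**Proof.** Adjunction gives $P_C^2\ge w^2-w-2$, which suffices for $w\ge3$. Since $P_C^2$ is even and nonnegative, for $w\le2$ it is enough to show that $P_C^2\ne0$.

If $P_C=0$, then $C$ has class $-wK=w(-K+E)-wE$. By Lemma 3.1, the system $|w(-K+E)|$ has a single member. This member is $w$ times the cubic through $p_1,\dots,p_9$, which misses $p_0$. So $-wK$ is not effective, and $P_C\ne0$.

Suppose that $\delta=P_C$ is nonzero with $\delta^2=0$. Both $\delta$ and $\delta+K$ have $\chi=1$ and $h^2=0$, so both are effective. By Lemma 3.1, the system $|(w+1)\delta|$ has a single member. Since
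$$(w+1)\delta=C+w(\delta+K),$$
the curve $C$ is a component of the divisor in $|\delta|$. Then $\delta-C=wK$ is effective, which is impossible. $\diamondsuit$

**Lemma 3.3.** *Let $G$ be a special class on $X$ with $k=K\cdot G\ge0$. Then $h^0(X,G)+h^1(X,G)\le2(k+1)^2$.*

**Proof.** Put $B=G-K$ and $\eta=K\cdot B=k+1$. Then $B\cdot L>0$ and $B^2=2\chi(G)-k-3$. We claim that $B^2<5\eta^2/4$.

Suppose not. Then $P_B^2\ge9\eta^2/4$, and $P_B\in\mathcal P$ because $P_B\cdot B>0$. Let $C$ be an integral curve and put $w=K\cdot C$. We have
$$B\cdot C=P_B\cdot P_C-\eta w .$$
If $w\le0$, this is nonnegative since $P_B,P_C\in\mathcal P$. If $w>0$, then Lemma 3.2 and the Hodge index theorem give
$$P_B\cdot P_C\ge\tfrac32\eta\cdot\tfrac23w=\eta w .$$
So $B$ is numerically effective and big. Kawamata–Viehweg vanishing then gives $h^1(X,G)=0$, a contradiction. This proves the claim.

Combining the claim with Lemma 3.1, we obtain
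$$h^0+h^1=\chi(G)+2h^1<\tfrac58\eta^2+\tfrac12(\eta+2)+\eta(\eta-1)=\tfrac{13}8\eta^2+1-\tfrac12\eta .$$
Since $G$ is special, Lemma 3.1 also shows that $\eta\ge2$. The result follows. $\diamondsuit$

**Proposition 3.4.** *If $n=9$ and $0\le\kappa\le\frac12\sqrt b-5$, then the test classes are tame and $\alpha\ge3b$.*

**Proof.** Every test class $G$ has $\kappa\le K\cdot G\le\kappa+4$. If it is special, Lemma 3.3 gives
$$h^0+h^1\le2(\kappa+5)^2\le b/2 .$$
So the test classes are tame.

The hypothesis forces $b\ge100$. From $e(\alpha)>0$ we get $\sum m_i^2+4b^2<(\alpha+2)^2$, and in particular $\alpha>2b-2$. From $\kappa\ge0$ and the Cauchy–Schwarz inequality we get $(\alpha-2b/3)^2\le\sum m_i^2$. If $\alpha<3b$, these inequalities give
$$4b^2<(\alpha+2)^2-(\alpha-\tfrac23b)^2<(\tfrac23b+2)(\tfrac{16}3b+2)=\tfrac{32}9b^2+12b+4 ,$$
which is false for $b\ge100$. $\diamondsuit$

## 4. Examples

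We first describe the family in Theorem 1.1(c). Put
$$d=\Big(\sum_{i=1}^9m_i^2+4b^2\Big)^{1/2},\qquad\phi=\sum_{i=1}^9m_i+2b-3d .$$
The inequalities $e(\alpha-1)\le0<e(\alpha)$ give $|\alpha-d|<2$, so $|\kappa-\phi|<6$.

Consider the point $(m_1,\dots,m_9;b)=(5,5,5,5,5,4,4,4,4;5)$. There $\phi=0$, $d=17<4b$ and $\partial\phi/\partial b\ne0$. So the equation $\phi=0$ can be solved for $b$ on an open cone of vectors $(m_1,\dots,m_9)$, with $d<4b$ throughout. For every sufficiently large integer vector in a smaller open cone, the theorem gives the resolution for a set of values of $b$ whose size grows like $\sqrt b$. Since also $\partial\phi/\partial m_9\neq0$ at this point, imposing $m_1=\cdots=m_5=b$ leaves a four-parameter family of quasiuniform schemes.

In all these cases the thirteen multiplicities sum to $3\alpha+2b+\kappa$. Hence a cubic through all of the points would be a fixed component in degree $\alpha$. This is why the results of [FHH] for points on a cubic cannot be applied directly.

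For our first explicit example, take nine points of multiplicity 100 and four points of multiplicities 94, 86, 78 and 74. Let $q_1,\dots,q_4$ be four of the points of multiplicity 100. Then $e(343)=-172$ and $e(344)=173$. So $\alpha=344$, $\kappa=0$ and $\nu=0$, and the minimal free resolution is
$$0\to R[-346]^{172}\to R[-344]^{173}\to I_Z\to0 .$$
Here the quantity $q$ of [FHH] is at least 72. Thus even the full SHGH conjecture, combined with the bound $q+l$, would give no better than $\dim\ker\mu_\alpha\le72$.

Next take nine points of multiplicity 100 and four of multiplicity 83, with the $q_i$ chosen as before. Again $\alpha=344$ and $\kappa=0$, but now $h=291$. The resolution is
$$0\to R[-346]^{54}\oplus R[-345]^{236}\to R[-344]^{291}\to I_Z\to0 .$$

Finally, the upper bound on $\kappa$ is needed only because the SHGH conjecture is open for ten points. Suppose $G$ is effective on $X$ with $K\cdot G\ge0$, and let $C$ be an exceptional curve. Then
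$$G\cdot C=P_G\cdot P_C+K\cdot G\ge0 ,$$
so that conjecture predicts that $G$ is nonspecial. By Theorem 1.1(b), the SHGH conjecture for ten points therefore implies the expected resolution whenever $n=9$, $\kappa\ge0$ and $3b\le\alpha\le4b$. Since $3\sqrt{13}<11$, this includes all sufficiently large quasiuniform schemes on 13 points in an open cone around the uniform ones.

## References

[BI] E. Ballico and M. Idà, *On the minimal free resolution for fat point schemes of multiplicity at most 3 in $\mathbf P^2$*, arXiv:0710.1588.

[CM] C. Ciliberto and R. Miranda, *Degenerations of planar linear systems*, J. Reine Angew. Math. 501 (1998), 191–220.

[CMR] C. Ciliberto, R. Miranda and J. Roé, *Quadric cones on the boundary of the Mori cone for very general blowups of the plane*, arXiv:2310.10507.

[dF] T. de Fernex, *On the Mori cone of blow-ups of the plane*, arXiv:1001.5243.

[E] L. Evain, *La fonction de Hilbert de la réunion de $4^h$ gros points génériques de $\mathbf P^2$ de même multiplicité*, J. Algebraic Geom. 8 (1999), 787–796.

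[FHH] S. Fitchett, B. Harbourne and S. Holay, *Resolutions of fat point ideals involving 8 general points of $\mathbf P^2$*, arXiv:math/0101110.

[GHI] A. Gimigliano, B. Harbourne and M. Idà, *Betti numbers for fat point ideals in the plane: a geometric approach*, arXiv:0706.2588.

[H1] B. Harbourne, *Anticanonical rational surfaces*, Trans. Amer. Math. Soc. 349 (1997), 1191–1208.

[H2] B. Harbourne, *The ideal generation problem for fat points*, J. Pure Appl. Algebra 145 (2000), 165–182.

[HHF] B. Harbourne, S. Holay and S. Fitchett, *Resolutions of ideals of quasiuniform fat point subschemes of $\mathbf P^2$*, Trans. Amer. Math. Soc. 355 (2003), 593–608.

[O] OpenAI, *Nagata's conjecture for plane curves*, preprint, 2026; see also J. Tevelev, *On OpenAI's proof of the Nagata conjecture*, arXiv:2610.30050.
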